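\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\epsilon}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bq}{{\bar q}}
\newcommand{\bN}{{\bar N}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

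\begin{document}

\title[Exact Wasserstein rates for flows]{Exact Wasserstein rates of every order in the invariance principle for nonuniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37C10, 37A50, 60F17, 37D25}
\keywords{Nonuniformly hyperbolic flow, invariance principle, Wasserstein distance, small ball probability, intermittency}

\begin{abstract}
We bound the $q$-Wasserstein distance in the invariance principle for nonuniformly hyperbolic flows, for every $q\ge1$. For return times in $L^p$, $p>2$, the rate is $o(n^{-1/2+1/p})$ when $q\le p$ and $o(n^{1/2-(p-1)/q})$ when $q\ge p$, and both exponents are optimal. Observables whose integrals grow slowly along excursions converge faster, and for them $p>1$ suffices. For return time tails of order $t^{-p}$ we find their exact asymptotics for all $q$. When $q<2p$ the distance is asymptotic to $Cn^{-1/2+1/(2p)}(\log n)^{-1/2}$, where $C$ involves a Dirichlet eigenvalue. For intermittent semiflows with parameter $\beta<1/2$, our results give the leading term for every nondegenerate Lipschitz observable and every $q$.
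\end{abstract}

\maketitle

\section{Introduction}

H\"older observables of many chaotic flows satisfy the weak invariance principle (WIP): their rescaled time integrals $W_n$ converge weakly to a Brownian motion $W$. Antoniou and Melbourne~\cite{AM19} estimated the speed of this convergence for nonuniformly hyperbolic maps, in the Prokhorov metric. Rates in the Wasserstein distance $\cW_q$ followed in~\cite{DMR24,F25,LW24} for maps, in~\cite{FW26} for slowly mixing sequential systems, and in~\cite{P24} for flows. For scalar observables of flows with return time in $L^p$, $p>2$, Melbourne and Wang~\cite{MW25} proved that $\cW_q(W_n,W)\to0$ for $q<2(p-1)$, and that
\begin{equation}\label{eq:MW}
\cW_{p/2}(W_n,W)=O\big(n^{-\frac12+\max\{\frac1p,\frac14\}}(\log n)^{\frac12}\big).
\end{equation}

The exponent $\frac14$ comes from the Skorokhod embedding. Almost sure approximations that pass this barrier go back, for dependent variables, to Berkes, Liu and Wu~\cite{BLW14}, and for maps to~\cite{CDKM20,CDKM23,K18}. The closest work to ours is that of Li and Wu~\cite{LiW26}. They prove the vector-valued almost sure invariance principle with error $o(n^{1/p})$ for suspension flows over Young towers, and Wasserstein bounds of order $n^{-1/2+1/p}$ for functions of independent variables with $p$ moments. So $-\frac12+\frac1p$ is the expected exponent for small $q$. We go beyond this in two directions.

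First, we cover the whole range of $q$. Theorem~\ref{thm:rate} gives the rate $o(n^{-1/2+1/p})$ for $q\le p$ and the rate $o(n^{1/2-(p-1)/q})$ for $q\ge p$. In particular there is a polynomial rate for all $q<2(p-1)$, and convergence persists at $q=2(p-1)$. Observables may be vector-valued, and contraction along stable leaves need not be exponential. Theorem~\ref{thm:drift} shows that both exponents are optimal, and describes the transition at $q=p$ with exact constants.

Second, we show that the exponent $\frac1p$ is halved for observables whose integrals grow slowly during long excursions. The main examples are observables of intermittent flows with zero average on the neutral orbit. Theorem~\ref{thm:flat} gives the exact asymptotics in this case, for all $p>1$ and $q\ge1$. The mechanism is as follows. A long excursion now acts as a pause. Brownian motion never pauses, but it occasionally spends a long time in a small ball, and a coupling can align these periods with the pauses. An interval of length $x$ contains a pause of comparable length with probability about $x^{1-p}$. The best radius is the one whose small ball probability equals $x^{1-p}$, and it has order $(x/\log x)^{1/2}$. The main difficulty is to make this alignment without paying for it elsewhere on the path.

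We use several known ideas. The coding by independent words is due to Korepanov~\cite{K18}. Conditioning on separating blocks comes from~\cite{BLW14}, and first passage times are used to return to physical time in~\cite{LiW26}. Our transport lemma is built on the F\"ollmer drift~\cite{Fo85,Le13}. The lower bound in Theorem~\ref{thm:flat} follows the argument of Cs\"org\H{o} and R\'ev\'esz~\cite{CR79} on small increments of Brownian motion.

The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:code} contains the coding. In Section~\ref{sec:model} we replace the flow by a Brownian motion with long excursions at Poisson times. Upper bounds are proved in Section~\ref{sec:upper}, and lower bounds and constants in Section~\ref{sec:lower}.

\subsubsection*{Notation:}
The norm on $\R^d$ is Euclidean, $|\cdot|_\infty$ is the supremum norm, and $\|\cdot\|_k$ is the $L^k$-norm. For random continuous paths, $\cW_q(X,X')$ is the infimum of $\|\,|X-X'|_\infty\|_q$ over all couplings. Constants $C$ do not depend on $n$. We write $x_n\preceq y_n$ if $x_n=O(n^\eps y_n)$ for every $\eps>0$. Probability spaces are enlarged, and couplings glued, without comment.

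\section{Statement of the main results}\label{sec:main}

\subsection{Nonuniformly hyperbolic flows}

Let $\Psi_t$ be a flow or semiflow on a bounded metric space $M$. Let $X\subset M$ be a Borel set with return time $h\in C^\eta(X)$, $\inf h\ge1$, and put $T=\Psi_h:X\to X$. We assume that
\begin{equation}\label{eq:con}
\dist(\Psi_tx,\Psi_tx')\le C\dist(x,x')\quad\text{for } x,x'\in X,\ 0\le t<\min\{h(x),h(x')\}.
\end{equation}
Let $Y\subset X$ carry a probability measure $\mu$ and an at most countable partition $\{Y_a:a\in\cA\}$ into sets of positive measure. Let $r:Y\to\Z^+$ take a constant value $r(a)$ on $Y_a$, and suppose that $F=T^r$ maps $Y$ to $Y$ and preserves $\mu$. Write $\nu$ for the law on $\cA^\N$ of the itinerary under $F$, $\sigma$ for the shift, and $s(\cdot,\cdot)$ for the first index at which two itineraries differ. We assume that there are $\gamma\in(0,1)$ and $K>0$ such that:
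\begin{itemize}
\item[(H1)] for each $a$ we have $\sigma_*(\nu|_{[a]})=g_a\nu$, where $g_a>0$ and $|\log g_a(x)-\log g_a(x')|\le K\gamma^{s(x,x')}$;
\item[(H2)] $\dist(T^jF^ky,T^jF^ky')\le K(\gamma^k+\gamma^{s(y,y')-k})$ for $0\le k<s(y,y')$ and $0\le j<r(F^ky)$.
\end{itemize}
The flow has \emph{order $p$} if $r\in L^p(\mu)$. Put $\varphi=\sum_{j<r}h\circ T^j$ and $\bar\varphi=\int\varphi\,\rmd\mu$. The invariant measure $\mu_M$ is the image of $(\mu\times{\rm Leb})/\bar\varphi$ on $\{0\le u<\varphi(y)\}$ under $(y,u)\mapsto\Psi_uy$.

Condition (H1) is the Gibbs--Markov property. The semiflows and flows of~\cite{MW25} satisfy all these assumptions. Condition (H2) asks for contraction only at returns to $Y$.

\subsection{Statement of the main results}

Let $v:M\to\R^d$ be $C^\eta$ with $\int v\,\rmd\mu_M=0$. Put $v_t=\int_0^tv\circ\Psi_u\,\rmd u$ and $W_n(t)=n^{-1/2}v_{nt}$ for $t\in[0,1]$. We say that a function $v$ has \emph{growth exponent} $\kappa\in(0,1]$ if
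\[
|v_t(y)-v_{t'}(y)|\le C|t-t'|^\kappa\quad\text{for all $y\in Y$ and $t,t'\in[0,\varphi(y)]$.}
\]
Every observable has growth exponent $1$. Define
\[
\lambda=\max\{\kappa,\tfrac12\},\qquad \alpha=\max\Big\{\frac\lambda p,\ \lambda-\frac{p-1}q\Big\}.
\]
In each theorem below, $W_n$ converges weakly to a Brownian motion $W$ with some covariance $\Sigma$ (see Section~\ref{sec:code}). \emph{We assume throughout that $\Sigma$ is nonsingular}, as in~\cite{MW25}.

\begin{thm}\label{thm:rate}
Let $v$ have growth exponent $\kappa\ne\frac12$, and let the flow have order $p>2\lambda$. Then for every $q\ge1$,
\[
\cW_q(W_n,W)=\begin{cases}o(n^{\alpha-\frac12}),&\kappa>\frac12,\\ o(n^{\alpha-\frac12}(\log n)^{-\frac12}),&\kappa<\frac12.\end{cases}
\]
In particular, for all H\"older observables of flows of order $p>2$,
\[
\cW_q(W_n,W)=\begin{cases}o(n^{-\frac12+\frac1p}),&1\le q\le p,\\ o(n^{\frac12-\frac{p-1}q}),&q\ge p.\end{cases}
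\]
\end{thm}

For exact asymptotics we assume that, for some $c_0>0$,
\begin{equation}\label{eq:tail}
\mu(\varphi>t)\sim c_0\,\bar\varphi\, t^{-p}\quad\text{as }t\to\infty.
\end{equation}
For $k>p$, put
\[
\Theta(k)=\frac{k(k-1)}{(p-1)(k-p)(k-p+1)}.
\]
Let $\Lambda$ be the principal Dirichlet eigenvalue of $-\frac12\sum\Sigma_{ij}\partial_i\partial_j$ on the unit ball of $\R^d$. When $d=1$, $\Lambda=\pi^2\Sigma/8$.

\begin{thm}\label{thm:flat}
Assume~\eqref{eq:tail} with $p>1$, and let $v$ have growth exponent $\kappa<\frac12$. Then
\[
\cW_q(W_n,W)\sim\sqrt{\frac{\Lambda}{p-1}}\times
\begin{cases}
p^{\frac12}c_0^{\frac1{2p}}\,\Gamma(1-\frac q{2p})^{\frac1q}\,n^{-\frac{p-1}{2p}}(\log n)^{-\frac12},&1\le q<2p,\\[1ex]
\big(c_0\frac{p^p-p}{p-1}\big)^{\frac1{2p}}(n\log n)^{-\frac{p-1}{2p}},&q=2p,\\[1ex]
\big(c_0\Theta(\frac q2)\big)^{\frac1q}\,n^{-\frac{p-1}q}(\log n)^{-\frac12},&q>2p.
\end{cases}
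\]
\end{thm}

\begin{thm}\label{thm:drift}
Assume~\eqref{eq:tail} with $p>2$. Suppose that $v-v_*$ has growth exponent less than $1$ for some nonzero $v_*\in\R^d$. Then
\[
\cW_q(W_n,W)\sim|v_*|\times
\begin{cases}
\frac12c_0^{\frac1p}\,\Gamma(1-\frac qp)^{\frac1q}\,n^{-\frac12+\frac1p},&1\le q<p,\\[1ex]
\big(c_0(\frac p2+\frac{p-2}{2^{p+1}})\big)^{\frac1p}\,n^{-\frac12+\frac1p}(\log n)^{\frac1p},&q=p,\\[1ex]
\big(c_0\Theta(q)\big)^{\frac1q}\,n^{\frac12-\frac{p-1}q},&q>p.
\end{cases}
\]
\end{thm}

\begin{exam}[Intermittent semiflows]\label{ex:lsv}
Let $T$ be the map of~\cite{LSV99} with parameter $\beta\in(0,1)$, so $Tx=x(1+2^\beta x^\beta)$ on $[0,\frac12]$ and $Tx=2x-1$ on $Y=(\frac12,1]$. Let $\varrho$ be its invariant probability density and $r$ the first return time to $Y$. Let $v_*=v_{h(0)}(0)/h(0)$ be the average of $v$ over the neutral periodic orbit.

The left preimages of $\frac12$ satisfy $x_j\sim\frac12(\beta j)^{-1/\beta}$. In particular $T^{r-j}y\le Cj^{-1/\beta}$ for $1\le j<r$. Since $h$ and $x\mapsto v_{h(x)}(x)$ are $C^\eta$, it follows that $v-v_*$ has growth exponent $\kappa$ whenever $0<\kappa\le1$ and $\kappa\ge1-\eta/\beta$. Likewise $\varphi\sim h(0)r$ as $r\to\infty$, so~\eqref{eq:tail} holds with
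\[
p=\frac1\beta,\qquad c_0=\frac{\varrho(\frac12)}{4\int h\varrho}\Big(\frac{h(0)}\beta\Big)^{1/\beta}.
\]
If $v_*\ne0$ and $\beta<\frac12$, then Theorem~\ref{thm:drift} applies. If $v_*=0$ and $\eta>\beta/2$, then Theorem~\ref{thm:flat} applies for all $\beta<1$. For instance, when $d=1$ and $q<2/\beta$, it gives
\[
\cW_q(W_n,W)\sim\pi\sqrt{\frac{\Sigma}{8(1-\beta)}}\;c_0^{\beta/2}\,\Gamma\Big(1-\frac{q\beta}2\Big)^{1/q}\,\frac{n^{-(1-\beta)/2}}{\sqrt{\log n}}.
\]
For $\beta<\frac12$ and $\eta\ge\frac14$, these two cases exhaust all nondegenerate observables.
\end{exam}

\begin{rem}
Taking $1/\beta$ slightly larger than $p$ in Example~\ref{ex:lsv} shows that the power of $n$ in Theorem~\ref{thm:rate} cannot be improved, for any $q$, when $\kappa=1$ or $\kappa<\frac12$. We do not obtain exact asymptotics for the intermediate growth exponents $\frac12\le\kappa<1$. For flows of every order, such as the Axiom~A, Lorentz gas and Lorenz examples in~\cite{MW25}, Theorem~\ref{thm:rate} improves~\eqref{eq:MW} to $O(n^{-1/2+\eps})$ for all $q$ and $\eps>0$. Our method does not identify the logarithmic factor in that case.
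\end{rem}

\section{Bernoulli coding for flows}\label{sec:code}

From now on we assume that $v$ has growth exponent $\kappa\ne\frac12$, that $p>2\lambda$, and that $r\in L^{p'}$ for all $p'<p$. Since $r\le\varphi$, this covers all three theorems, with $\kappa=1$ in Theorem~\ref{thm:drift}.

An \emph{excursion} is a pair $(\ell,f)$, where $\ell>0$ and $f:\R\to\R^d$ is continuous, zero on $(-\infty,0]$ and constant on $[\ell,\infty)$. We compare excursions using $|\ell-\ell'|+|f-f'|_\infty$. The excursion of $y\in Y$ has $\ell=\varphi(y)$ and $f(t)=v_t(y)$ on $[0,\ell]$.

The \emph{stationary concatenation} of a stationary sequence of excursions $(\ell_k,f_k)_{k\ge0}$ is defined as follows. Weight the law by $\ell_0/\E\ell_0$, concatenate the paths, and take the increments from a uniformly chosen time in $[0,\ell_0]$. The process $S(t)=v_t$ on $(M,\mu_M)$ is the stationary concatenation of the excursions of $F^ky$.

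For a finite word $w$ in the alphabet $\cA$, let $|w|$ be its length and $r(w)$ the sum of $r$ over its letters. The next result adapts the construction of~\cite{K18}.

\begin{prop}\label{prop:code}
There are a law $\P$ on nonempty words, and an excursion $(\Phi,e)(\bw)$ for each sequence of words $\bw=(w_k)_{k\in\Z}$, with the following properties.
\begin{itemize}
\item[(a)] $|w|$ is geometric. Given $|w|$ and the preceding letters, a letter equals $a$ with probability at most $C\mu(Y_a)$.
\item[(b)] $r(w_0)\le\Phi\le Cr(w_0)$, the path $e$ is $|v|_\infty$-Lipschitz, and $|e(t)-e(t')|\le C|w_0||t-t'|^\kappa$.
\item[(c)] If $w_k=w_k'$ for $|k|\le j$, then the excursions of $\bw$ and $\bw'$ differ by at most $Cr(w_0)\gamma^{\eta j}$.
\item[(d)] If the $w_k$ are independent with law $\P$, then $S$ has the law of the stationary concatenation of $(\Phi,e)(\sigma^k\bw)$.
\item[(e)] Under~\eqref{eq:tail}, $\P(\Phi>t)\sim c_0\bar\Phi t^{-p}$, where $\bar\Phi=\E\Phi$.
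\end{itemize}
\end{prop}

\begin{proof}
\textbf{(1)} Let $j\le k$ and $s(y,y')>k+j$. By (H2) and~\eqref{eq:con}, the excursions of $F^ky$ and $F^ky'$ consist of $r(F^ky)$ passages from $X$ to $X$, and corresponding passages differ by $O(\gamma^{\eta j})$. The paths are Lipschitz, so the excursions differ by at most $Cr(F^ky)\gamma^{\eta j}$.

For $\mathbf a\in\cA^\Z$, choose $y_j$ whose itinerary begins with $a_{-j}\cdots a_j$. Define the excursion of $\mathbf a$ to be the limit of those of $F^jy_j$. By stationarity, the sequence of excursions of $F^ky$ has the same law as that of $\sigma^k\mathbf a$, where $\mathbf a$ is distributed by the two-sided extension of $\nu$.

\textbf{(2)} Let $K_1=2K/(1-\gamma)$. Call a probability density $\psi$ with respect to $\nu$ regular if $\log\psi$ is $K_1$-Lipschitz in the metric $\gamma^{s}$. If $x$ has a regular density $\psi$, then given $x_0=a$ the density of $\sigma x$ is $\psi'\propto\psi(a\,\cdot)g_a$. The Lipschitz constant of $\log\psi'$ is at most $\gamma K_1+K=K_1-K$, and $\psi'\ge e^{-K_1}$. Hence, with $\xi=e^{-K_1}K/K_1$, the density $\psi''=(\psi'-\xi)/(1-\xi)$ is regular.

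Start from $\psi=1$ and draw a letter $a$ with probability $\int_{[a]}\psi\,\rmd\nu\le e^{K_1}\mu(Y_a)$. With probability $\xi$, independently, end the word and reset $\psi=1$. Otherwise replace $\psi$ by $\psi''$. Repeating this produces independent identically distributed words satisfying (a). Since $\psi'=\xi+(1-\xi)\psi''$, their concatenation has law $\nu$.

\textbf{(3)} Concatenate $\bw$ into a sequence of letters, and let $(\Phi,e)(\bw)$ be the concatenation of the excursions of the letters of $w_0$. Then (b) and (c) follow from \textbf{(1)}. The tower of height $|w_0|$ over the Bernoulli shift projects to an ergodic invariant measure on $\cA^\N$. This measure dominates $\nu/\E|w|$, so it equals $\nu$. This proves (d), and also $\bar\Phi=\bar\varphi\,\E|w|$.

By the same identification, the expected number of letters of $w_0$ whose excursion is longer than $t$ is $\E|w|\,\mu(\varphi>t)$. Under~\eqref{eq:tail} and by (a), the expected number of pairs of letters whose excursions are both longer than $\eps t/|w_0|$ is $O_\eps(t^{-2p})$. If there is no such pair, then $\Phi$ exceeds the longest of these excursions by at most $\eps t$. This gives (e).
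\end{proof}

By (a), $\E[|w|^jr(w)^{p'}]<\infty$ for all $j$ whenever $r\in L^{p'}$. Put $V=e(\Phi)$, which has mean zero. Since $2\kappa<p$, we have $|e|_\infty\in L^2$. Interpolating between (b) and (c) shows that $V$ is approximated in $L^2$, exponentially fast in $j$, by functions of $(w_k)_{|k|\le j}$. Hence $\Sigma_0=\sum_{k\in\Z}\Cov(V,V\circ\sigma^k)$ converges exponentially fast, and the sums of $V\circ\sigma^k$ satisfy the WIP with covariance $\Sigma_0$ \cite[Section~21]{B68}. The usual time change for suspensions (see for example~\cite{KM16}) gives the WIP for $S$, with $\Sigma=\Sigma_0/\bar\Phi$.

\section{Reduction to Brownian motion with long excursions}\label{sec:model}

\subsection{Conventions}

Paths are now considered on $[0,n]$, and $B$ denotes a Brownian motion with covariance $\Sigma$. Thus $\sqrt n\,\cW_q(W_n,W)=\cW_q(S,B)$. Fix $q$, and put
\[
\bq=\max\{q,p/\lambda\}>2,\qquad L=n^{\frac1p-\delta},\qquad \bN=n^{2p\delta},\qquad m=\lceil\log^2n\rceil,
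\]
so that $\alpha=\lambda-(p-1)/\bq$. The letter $c$ denotes positive constants that depend on neither $n$ nor $\delta$. The parameter $\delta\in(0,\frac1{2p})$ is chosen last, small compared with all of them, and $n$ is large.

A quantity is \emph{negligible} if its $L^\bq$-norm is $O(n^{\alpha-\delta'})$ for some $\delta'>0$. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(n^{-10\bq})$. All our paths have supremum $O(n^2)$ in $L^{2\bq}$, so such complements can be ignored. Any Brownian motion with bounded covariance satisfies
\begin{equation}\label{eq:mod}
|B(t)-B(t')|\le(1+|t-t'|)^{1/2}\log n\quad\text{for all }t,t'\in[0,n^3],
\end{equation}
outside an event of superpolynomially small probability.

From now on we evaluate $(\Phi,e)$ on the \emph{window} $(w_k)_{|k|\le m}$, padded with a fixed word. By Proposition~\ref{prop:code}(c), this changes $\bar\Phi$, $\E V$, $\Sigma_0$ and the weighted law (in total variation) by superpolynomially small amounts. It changes the concatenation on $[0,n]$ by $O(1)$ w.h.p. So we keep the same notation.

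\subsection{Short words}

Call a word \emph{long} if $r(w)>L$ or $|w|>m$, and \emph{short} otherwise. Let $\pi_0$ be the probability of being long. For $j=0,1,2$,
\begin{equation}\label{eq:long}
\E[(|w|r(w)^\kappa)^j;\text{long}]\preceq L^{j\kappa-p},\qquad \E[r(w);\text{long}]\preceq L^{1-p}.
\end{equation}
Let $\tilde\bw$ consist of independent words conditioned to be short, and put
\[
(\tilde V_k,\tilde\Phi_k)=(V,\Phi)(\sigma^k\tilde\bw),\qquad \tilde S_k=\sum_{1\le j<k}\tilde V_j,\qquad\tilde T_k=\sum_{1\le j<k}\tilde\Phi_j.
\]
Let $b=\E\tilde V_0/\E\tilde\Phi_0$ and $V_k'=\tilde V_k-b\tilde\Phi_k$. Put $\tilde\Sigma_0=\sum_k\Cov(V_0',V_k')$ and $\tilde\Sigma=\tilde\Sigma_0/\E\tilde\Phi_0$. We claim that
\begin{equation}\label{eq:b}
|b|\preceq L^{\kappa-p},\qquad|\E\tilde\Phi_0-\bar\Phi|\preceq L^{1-p},\qquad|\tilde\Sigma-\Sigma|\preceq L^{2\lambda-p}.
\end{equation}
To see this, couple $\bw$ and $\tilde\bw$ by resampling the long words. Only covariances with $|k|\le2m$ are nonzero, and each involves $O(m)$ words. So~\eqref{eq:long} gives the first two bounds, and shows that the covariances of $V$ and $\tilde V$ differ by $\preceq L^{2\kappa-p}$. Subtracting $b\tilde\Phi$ changes them by $\preceq|b|L^\kappa$, because $|\tilde V|+|b|\tilde\Phi\preceq L^\kappa$ and $\E\tilde\Phi_0\le C$. This proves~\eqref{eq:b}. In particular $|b|\le n^{\lambda-1-c}$.

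We use the following theorem of Zaitsev~\cite[Corollary~3]{Z06}, in the form given in~\cite[Proposition~5.3]{G10}.

\begin{thm}\label{thm:Z}
Let $\xi_1,\dots,\xi_l$ be independent centred vectors in $\R^D$, let $k>2$, and put $Q=(\sum\E|\xi_j|^k)^{1/k}$. Suppose that the indices split into consecutive groups, each of whose sums has covariance between $100Q^2I$ and $100C_1Q^2I$. Then the $\xi_j$ can be coupled with independent centred Gaussian vectors $\xi_j'$, with the same covariances, so that
\[
\P\Big(\max_{i\le l}\Big|\sum_{j\le i}(\xi_j-\xi_j')\Big|\ge Qz\Big)\le Cz^{-k}+e^{-z/C}\quad\text{for }z\ge C\log l.
\]
Here $C$ depends only on $D$, $k$ and $C_1$.
\end{thm}

We apply this when $l\le n^2$, the eigenvalues of the covariances are bounded above and away from zero, and $\|\xi_j\|_k\preceq1$ for every $k$. The groups then exist unless $l\le CQ^2$, in which case Rosenthal's inequality gives the conclusion for any coupling. Taking $k$ large, we obtain for each $\eps>0$ a coupling whose error is at most $n^\eps$ w.h.p.

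\begin{prop}\label{prop:short}
We can couple $\tilde\bw$ with $B$ in such a way that the quantity $\max_{k\le n}|\tilde S_k-b\tilde T_k-B(\tilde T_k)|$ is negligible.
\end{prop}

\begin{proof}
Let $\eps>0$ be small compared with $\delta$, and put $g=[L^{2\lambda}n^\eps]$.

\textbf{(1)} Choose block lengths $n_1,n_2,\dots$ independently and uniformly from $\{g,2g\}$. (Random lengths make the time coordinate nondegenerate.) Put $k_j=1+n_1+\dots+n_j$ and
\[
\xi_j=\sum_{k_{j-1}\le k<k_j}(g^{-1/2}V_k',\,g^{-1}\tilde\Phi_k),\qquad\chi_j=(\tilde w_k)_{k_j-m\le k<k_j+m}.
\]
The $\chi_j$ are independent and identically distributed, and given all of them the $\xi_j$ are independent. Each summand is $O(n^{-\eps/3})$, and only $4m$ summands in a block involve the $\chi_j$. Split a block into $2m+1$ subsequences of independent terms and apply Rosenthal's inequality, using $\E|V_0'|^2\le C$ and $\E\tilde\Phi_0\le C$. This shows that every partial sum in a block has all moments $\preceq1$, also conditionally on the $\chi_j$.

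Given $n_1$, the variance of the last coordinate of $\xi_1$ is $O(mL/g)\to0$. Hence $\mathsf K=\Cov\xi_1$ converges to the nonsingular block diagonal matrix with blocks $\frac32\Sigma_0$ and $\frac14\bar\Phi^2$.

No pair of correlated summands involves both $\chi_{j-1}$ and $\chi_j$. So the conditional mean and covariance of $\xi_j$ have the form
\[
\E\xi_1+a(\chi_{j-1})+a'(\chi_j),\qquad\mathsf K+A(\chi_{j-1})+A'(\chi_j).
\]
Here $a$ and $a'$ are centred, and $a,a',A,A'$ tend to zero uniformly.

\textbf{(2)} Apply Theorem~\ref{thm:Z} conditionally on the $\chi_j$. Split the $j$th Gaussian vector into conditionally independent Gaussian parts $\zeta_j$ and $\zeta_j'$, with covariances $\frac12\mathsf K+A(\chi_{j-1})$ and $\frac12\mathsf K+A'(\chi_j)$. The vectors
\[
a(\chi_j)+a'(\chi_j)+\zeta_j'+\zeta_{j+1}
\]
are independent and identically distributed. Their covariance is $\mathsf K^*=\mathsf K+o(1)$. By the law of total covariance, $\mathsf K^*=\lim_{j}j^{-1}\Cov(\xi_1+\dots+\xi_j)$, so its upper left block is exactly $\frac32\tilde\Sigma_0$.

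A second application of Theorem~\ref{thm:Z} gives a Brownian motion $(B^1,B^2)$ in $\R^d\times\R$ with covariance $\mathsf K^*$ such that w.h.p., for all $j\le n$,
\begin{equation}\label{eq:joint}
g^{-1/2}(\tilde S_{k_j}-b\tilde T_{k_j})=B^1(j)+O(n^\eps),\qquad g^{-1}\tilde T_{k_j}=\beta_0j+B^2(j)+O(n^\eps).
\end{equation}
Here $\beta_0=\frac32\E\tilde\Phi_0$.

\textbf{(3)} Let $t(i)$ be the first time at which $\beta_0t+B^2(t)=i$. By the strong Markov property, $B^1(t(i))$ is a random walk in $i$. Its steps have all moments bounded. By Wald's identities they are centred, with covariance $\frac32\tilde\Sigma_0/\beta_0=\tilde\Sigma$. A third application of Theorem~\ref{thm:Z} gives a Brownian motion $B^3$ with covariance $\tilde\Sigma$ such that $B^1(t(i))=B^3(i)+O(n^\eps)$ for $i\le n^2$, w.h.p.

Take $i=[\tilde T_{k_j}/g]$. By~\eqref{eq:joint} and~\eqref{eq:mod},
\[
\beta_0|j-t(i)|\le Cn^\eps+(1+|j-t(i)|)^{1/2}\log n,
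\]
so $|j-t(i)|\le Cn^\eps$. Put $\tilde B(t)=g^{1/2}B^3(t/g)$. Using~\eqref{eq:mod} and the moment bounds within blocks, we obtain w.h.p.
\[
\max_{k\le n}|\tilde S_k-b\tilde T_k-\tilde B(\tilde T_k)|\le L^\lambda n^{C\eps},\qquad\tilde T_n\le n^{1+C\eps}.
\]
The first bound is negligible. Finally, replacing $\tilde B$ by $B=\Sigma^{1/2}\tilde\Sigma^{-1/2}\tilde B$ costs at most $L^{2\lambda-p}n^{1/2+C\eps}$, by~\eqref{eq:b}. This is negligible because $\frac{2\lambda}p-\frac12<\frac\lambda p$.
\end{proof}

\subsection{The model}

Take the following objects to be independent.
\begin{itemize}
\item A Brownian motion $B$, and a Poisson variable $N$ with mean $-n\log(1-\pi_0)$.
\item For $i\ge1$, a window $\bz^i=(z^i_k)_{|k|\le m}$ of independent words, with the centre $z_0^i$ conditioned to be long and the others conditioned to be short. Its excursion is denoted $(\ell_i,f_i)$.
\item A window $\bz^0$ with law weighted by $\Phi$. We let $(\ell_0,f_0)$ be the part of its excursion after a uniformly chosen time.
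\item For $i\ge1$, a time $U_i$ uniform on $[0,n\bar\Phi]$. We set $U_0=0$.
\end{itemize}
With $i$ ranging over $0,\dots,N$, define
\begin{gather*}
I_i=[U_i,U_i+\ell_i]\cap[0,n],\qquad\ell_*=\max_i|I_i|,\\
J(t)=\sum_if_i(t-U_i),\qquad\vartheta(t)=\Big|[0,t]\setminus\bigcup_iI_i\Big|.
\end{gather*}
Our model for $S$ is
\[
\hS=B+J-\E J\quad\text{if }\kappa>\tfrac12,\qquad\qquad\hS=B\circ\vartheta\quad\text{if }\kappa<\tfrac12.
\]To estimate errors, let $r_i=r(z_0^i)$ and $Z=\sum_i\min\{r_i,n\}$. Let $Z'$ be the same sum without its largest term, and let $\cF$ be generated by $N$ and the centres. W.h.p.\ $N+1\le\bN$, and every word that occurs has at most $m$ letters.

\begin{lem}\label{lem:neg}
The following are negligible, even after multiplication by a fixed power of $\bN$:
\begin{itemize}
\item[(a)] $n^{-c}Z^\lambda$ and $Z^{\lambda-c}$;
\item[(b)] $(Z+L)^\lambda1_E$, if $\P(E|\cF)\le n^{-c}$ on $\{N\le\bN\}$;
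\item[(c)] $(Z')^\lambda1_E$, if $\P(E)\le n^{-c}$.
\end{itemize}
Part (c) applies to $E=\{Z>n^\theta\}$ for fixed $\theta>\frac1p$, and to the event that two of the $I_i$ meet.
\end{lem}

\begin{proof}
Let $1\le x\le n$. Then $\P(r_0>x)\preceq x^{1-p}\le nx^{-p}$, and the number of $i\ge1$ with $r_i>x$ is an independent Poisson variable with mean $\preceq nx^{-p}$. So the largest $r_i$ exceeds $x$ with probability $\preceq nx^{-p}$, and the second largest does so with probability $\preceq(nx^{-p})^2$. Since $\lambda\bq\ge p$, integration gives
\[
\|Z^\lambda\|_\bq+\|(Z')^\lambda\|_{2\bq}\preceq\bN n^\alpha.
\]
Parts (a) and (b) follow, and (c) follows by Cauchy--Schwarz. The tail bound gives $\P(Z>n^\theta)\le n^{-c}$. If $Z\le n^\theta$ with $\theta<1$, then two intervals meet with conditional probability at most $CNZ/n$.
\end{proof}

\begin{prop}\label{prop:model}
$\cW_\bq(S,\hS)$ is negligible.
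\end{prop}

\begin{proof}
Let $\tilde\bw$ and $B$ be as in Proposition~\ref{prop:short}, independent of $N$ and the windows. We construct $S$ and the $U_i$ on the same space. Write $n_*=n^{1/(2p)}$ and $\theta_0=\frac12(1+\frac1p)$.

\textbf{(1)} Let $k_0=0$, and let $k_1,k_2,\dots$ be uniform on $\{m+1,\dots,m+n\}$, independent of each other and of everything so far. Call $k_0,\dots,k_N$ \emph{marked}. Set $w_k=z_k^0$ for $|k|\le m$. For $m<k\le m+n$, use the first rule that applies, with the least possible $i\in[1,N]$:
\[
w_k=z_0^i\ \text{ if }k=k_i;\qquad w_k=z^i_{k-k_i}\ \text{ if }|k-k_i|\le m;\qquad w_k=\tilde w_k.
\]
These indices are marked independently with probability $\pi_0$. So the words $w_k$, $m<k\le m+n$, are independent with law $\P$, and independent of $\bz^0$. Since $\Phi\ge1$, the excursions of $w_0,\dots,w_n$ give a copy of $S$ on $[0,n]$, beginning with $(\ell_0,f_0)$.

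\textbf{(2)} Split $\{m+1,\dots,m+n\}$ into blocks of $g=[n_*^{1/2}]$ indices and a remainder. On the clock $\tilde T$, the $j$th block occupies an interval $\mathcal T_j$. Split each block into $2m+1$ independent subsequences and apply the von Bahr--Esseen inequality with an exponent in $(1,\min\{p,2\})$. With~\eqref{eq:b}, this gives $\E\big||\mathcal T_j|-g\bar\Phi\big|\le gn^{-c}$.

Given $\tilde\bw$, compare the law of the block containing $k_i$ with the law of the interval $\mathcal T_j$ containing a uniform point of $[0,n\bar\Phi]$. By the last estimate, their expected total variation distance is $O(n^{-c})$. Also $\P(|\mathcal T_j|>n_*)\le Cg/n_*$. Maximal coupling therefore gives variables $U_i^0$ such that
\[
\P(|\tilde T_{k_i}-U_i^0|>n_*)\le n^{-c}.
\]
They are independent and uniform on $[0,n\bar\Phi]$, and independent of $\tilde\bw$, $B$, $N$ and the windows.

\textbf{(3)} If $Z>n^{\theta_0}$, put $U_i=U_i^0$. Otherwise consider
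\[
U_i'=U_i^0+\ell_0+\sum_{j\ge1:\,U_j^0<U_i^0}\ell_j.
\]
The map $U^0\mapsto U'$ is injective and volume-preserving from $[0,n\bar\Phi]^N$ into $[0,n\bar\Phi+CZ]^N$. So, given $N$, the windows and $\ell_0$, the law of $U'$ is within $CNZ/n$ of that of $U^0$ in total variation. Let $U$ have the latter law and be maximally coupled with $U'$. In both cases the $U_i$ have the law and independence required in the model.

\textbf{(4)} Let $R$ be the sum of $r(\tilde w_k)+1_{\{k\text{ unmarked}\}}\min\{r(w_k),n\}$ over those $k\in[1,n]$ within $2m$ of a marked index. By Proposition~\ref{prop:code}(b), the noncentral words of $\bz^0$ have bounded conditional density given the centre. Hence $\E[R|\cF]\le Cm(N+1)$. Let $G$ be the event that:
\begin{itemize}
\item $R\le n_*$, all $k_i\le n$, and $|k_i-k_j|>4m$ for $i\ne j$;
\item $|\tilde T_{k_i}-U_i^0|\le n_*$ for $i\ge1$, and $|U_i^0-U_j^0|>2n_*$ for distinct $i,j\ge1$;
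\item $U=U'$ in the case $Z\le n^{\theta_0}$.
\end{itemize}
Then $\P(G^c|\cF)\le n^{-c}$ on $\{N\le\bN\}$.

On $G$, the marked excursions of $S$ are exactly the $(\ell_i,f_i)$, and they occur in the order of the $U_i^0$. If $t_i$ are their starting times, then
\[
\Xi:=\sum_{i\ge1}\min\{|t_i-U_i|,r_i,n\}\le C(Nn_*+Z'1_{\{Z>n^{\theta_0}\}}).
\]
Indeed $t_i=U_i'+O(n_*)$ for every $i\ge1$, which settles the case $Z\le n^{\theta_0}$. In the other case, the term with the largest $r_i$ is $O(n_*+Z')$, and the remaining terms sum to at most $Z'$. Off $G$, define $\Xi=Z$.

\textbf{(5)} Let $J'(t)$ be the contribution of the marked excursions to $S(t)$, and $\vartheta'(t)$ the time in $[0,t]$ spent outside them. Suppose that the $k$th excursion is running at time $t\le n$. Further than $2m$ from the marked indices, the excursions of $\bw$ and $\tilde\bw$ agree. So w.h.p.
\[
|S(t)-J'(t)-\tilde S_k|\preceq L^\kappa+\bN R^\kappa,\qquad|\vartheta'(t)-\tilde T_k|\le C(L+R).
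\]
Moreover $|\vartheta-\vartheta'|_\infty\le C\Xi$ and $|J-J'|_\infty\preceq\bN\Xi^\kappa$. By~\eqref{eq:mod} and~\eqref{eq:b}, the increments of $B(t)+bt$ over times $x\in[1,n^{1+c}]$ are $\preceq x^\lambda$. Proposition~\ref{prop:short} now gives
\[
|S-B\circ\vartheta-b\vartheta-J|_\infty\le\bN^2(R+\Xi)^\lambda+\text{negligible}.
\]
On $G$, the first term is negligible by \textbf{(4)} and Lemma~\ref{lem:neg}(c). Off $G$, we have $R+\Xi\le C\bN mL+Z+R_0$, where $R_0=\sum_{k=1}^m\min\{r(z_k^0),n\}$. Here Lemma~\ref{lem:neg}(b) applies, together with $\|R_0^\lambda\|_\bq\preceq n^{\alpha-1/\bq}$.

\textbf{(6)} If $\kappa<\frac12$, then $n|b|\preceq\bN n^{\kappa/p}$ and $|J|_\infty\preceq\bN Z^\kappa$ are negligible, and we are done. If $\kappa>\frac12$, then replacing $\vartheta(t)$ by $t$ costs $O(Z^{1/2}\log n+n^{-c}Z^\lambda)$, which is negligible. Since $\E S(t)=0$, taking expectations shows that $\sup_t|bt+\E J(t)|$ is negligible too.
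\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:upper}

We modify a Brownian motion near each $I_i$ so that it follows $\hS$. The next lemma shows that the result is still very close to a Brownian motion, because the locations of the modifications are random.

\subsection{Local modifications of Brownian motion}

Let $\mathbb W$ be the law of $B$ on $[0,n]$. Every $g\in L^2(\mathbb W)$ can be written as $g=\E g+\int_0^nu\cdot\Sigma^{-1}\rmd B$ with $u$ adapted. Suppose that $g$ depends only on the increments in an interval of length $\tau$. Then so does $u$, which vanishes outside that interval, and the Cauchy--Schwarz and Burkholder inequalities give
\begin{equation}\label{eq:BDG}
\Big\|\int_0^n|u|\,\rmd t\Big\|_k\le C_k\tau^{1/2}\|g-\E g\|_k,\qquad k\ge2.
\end{equation}
If $g$ is a positive probability density and $\cM_t=1+\int_0^tu\cdot\Sigma^{-1}\rmd B$, then by Girsanov's theorem
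\begin{equation}\label{eq:Gir}
t\mapsto B(t)-\int_0^t\cM^{-1}u\quad\text{has law $\mathbb W$ under $g\mathbb W$.}
\end{equation}

A \emph{modification} is a random map $\cO x(t)=\int_0^t1_{I^c}\,\rmd x+\zeta(t)$, where $I$ is an interval, possibly empty, and $\zeta$ is a random path. It deletes the increments of $x$ on $I$ and adds $\zeta$. A composition of $j$ modifications is $(2j+1)$-Lipschitz in the supremum norm.

\begin{lem}\label{lem:mod}
Let $(\cO_\omega)$ be a measurable family of modifications and $\Pi$ a finite measure on the parameters $\omega$, with total mass $|\Pi|$. Assume that either all $I_\omega$ are empty or all $\zeta_\omega$ are centred. Suppose that $\cO_\omega B$ has law $g_\omega\mathbb W$, where $\sup_\omega\|g_\omega\|_k<\infty$ for all $k$.

Suppose that the parameters are divided into finitely many classes, and that each class has numbers $\tau\le2n$, $\varpi$, $G_2$, $G_\bq$ such that, within that class:
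\begin{itemize}
\item $g_\omega$ depends only on the increments in an interval of length at most $\tau$;
\item the $\omega$ for which this interval starts in $[j\tau,(j+1)\tau)$ have $\Pi$-measure at most $\varpi$, for each $j$;
\item $\|g_\omega-1\|_k\le G_k$ for $k=2,\bq$.
\end{itemize}
Let $\hB$ be obtained from $B$ by applying, independently and in random order, the modifications given by a Poisson process with intensity $\Pi$. Then
\[
\cW_\bq(\hB-\E\hB,B)\le C(1+|\Pi|)\sum_{\rm classes}\varpi\tau^{1/2}\Big\{\Big(\frac n\tau\Big)^{1/2}G_2+\Big(\frac n\tau\Big)^{1/\bq}G_\bq\Big\}.
\]
\end{lem}

\begin{proof}
\textbf{(1)} Let $u$ be the integrand of $\int(g_\omega-1)\,\rmd\Pi$, and put $\cU(t)=\int_0^tu$. Fix a large integer $k$. Consider the following step: with probability $|\Pi|/k$ apply a modification drawn from $\Pi/|\Pi|$, and then in any case subtract $k^{-1}\E\,\cU$.

Before the subtraction, the image of $B$ has mean $k^{-1}\E\,\cU$ and density $g=1+k^{-1}\int(g_\omega-1)\,\rmd\Pi$. As $k\to\infty$ with $n$ fixed, $g\to1$ and $\cM\to1$ uniformly in time, almost surely. Also $\cM\ge\frac12$ and $g\le1+\int g_\omega\,\rmd\Pi$. By~\eqref{eq:Gir} and dominated convergence, one step moves the law of $B$ by at most
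\[
k^{-1}\big(\|\,|\cU-\E\,\cU|_\infty\|_\bq+o(1)\big)
\]
in $\cW_\bq$.

Now perform $k$ independent steps. To compare $j+1$ steps with $j$ steps, couple the result of the first step with $B$, and apply the same $j$ further steps to both paths. These steps are independent of the coupled pair, and their Lipschitz constant has $L^\bq$-norm at most $C(1+|\Pi|)$. By the assumption on $I_\omega$ and $\zeta_\omega$, the result of $k$ steps converges in law to $\hB-\E\hB$. Summing over $j$ and using lower semicontinuity of $\cW_\bq$, we get
\[
\cW_\bq(\hB-\E\hB,B)\le C(1+|\Pi|)\,\|\,|\cU-\E\,\cU|_\infty\|_\bq.
\]

\textbf{(2)} Since $\cU$ is linear in $\Pi$, it remains to treat one class. Write $\cU-\E\,\cU=\sum_j\cU_j$, where $\cU_j$ is the centred contribution of the intervals starting in $[j\tau,(j+1)\tau)$. The path $\cU_j$ depends only on the increments in $[j\tau,(j+2)\tau]$. It is zero before that interval and constant after it. By~\eqref{eq:BDG}, $\|\,|\cU_j|_\infty\|_k\le C\varpi\tau^{1/2}G_k$ for $k=2,\bq$. Moreover
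\[
|\cU-\E\,\cU|_\infty\le\max_i\Big|\sum_{j\le i}\cU_j(n)\Big|+2\max_j|\cU_j|_\infty.
\]
There are $O(n/\tau)$ terms, and those with $j$ of a given parity are independent. The inequalities of Doob and Rosenthal complete the proof.
\end{proof}

\subsection{Upper bounds}

Define
\[
\rho(x)=\Big(\frac{\Lambda x}{(p-1)\log x}\Big)^{1/2}\quad\text{for }x\ge3,
\]
and $\rho(x)=\rho(3)$ for $x<3$. This function is nondecreasing. By the eigenfunction expansion, the transition density of $B$ killed on leaving the unit ball satisfies, for $t\ge1$,
\begin{equation}\label{eq:heat}
p_t(y,y')\le Ce^{-\Lambda t},\qquad p_t(0,y)\ge C^{-1}e^{-\Lambda t}\ \text{ for }|y|\le\tfrac12.
\end{equation}

For $\theta\in(0,1)$, assign a cost to each nonempty $I_i$. If $|I_i|\le n^\theta$, the cost is the radius of the smallest ball containing $\{f_i(t-U_i):t\in I_i\}$. Otherwise it is $\sup_{t\in I_i}|f_i(t-U_i)|$. Let $D_\theta$ be the largest cost.

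\begin{prop}\label{prop:upper}
Up to negligible terms, the following hold.
\begin{itemize}
\item[(a)] If $\kappa<\frac12$ and $\eps>0$, then $\cW_q(\hS,B)\le(1+\eps)\|\rho(\ell_*)\|_q$.
\item[(b)] If $\kappa>\frac12$ and $\frac1p<\theta<\frac1{2\lambda}$, then $\cW_q(\hS,B)\le\|D_\theta\|_q$.
\end{itemize}
\end{prop}

Here and in Proposition~\ref{prop:lower}, the constants $c$, and hence $\delta$, may depend on $\eps$ or $\theta$.

\begin{proof}[Proof of (a)]
\textbf{(1)} W.h.p.\ the intervals with $|I_i|<L$ lie in $[0,L]\cup[n-L,n]$. By~\eqref{eq:mod} we may discard them at negligible cost. The process $\hS$ then has the law of $\int1_{(\bigcup I_i)^c}\,\rmd B$, and we use this version.

For a remaining interval of length $x$, let $\zeta_i$ be an independent Brownian motion run on $I_i$. Condition it to stay within $(1+\eps)\rho(x)$ of its starting point and to end within $x^{-\eps_1}\rho(x)$ of it. By~\eqref{eq:heat} and scaling, if $\eps_1>0$ is small in terms of $\eps$, this event has probability at least
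\[
C^{-1}x^{-d\eps_1}x^{-(p-1)/(1+\eps)^2}\ge x^{1-p+\eps_1}.
\]
Let $\hB$ be obtained from $B$ by replacing the increments on $I_0,I_1,\dots$ in turn by those of $\zeta_0,\zeta_1,\dots$. Each replacement is a modification with a symmetric $\zeta$. Its density $g$ satisfies
\begin{equation}\label{eq:g}
g\le x^{p-1-\eps_1},\qquad\|g-1\|_k\le2x^{(p-1-\eps_1)(1-1/k)}.
\end{equation}

\textbf{(2)} If the intervals are disjoint, then
\[
|\hB-\hS|_\infty\le(1+\eps+\bN L^{-\eps_1})\rho(\ell_*),
\]
and the term containing $\bN$ is negligible. Suppose that two intervals meet. The densities in~\eqref{eq:g} are polynomially bounded, so the $\zeta_i$ satisfy~\eqref{eq:mod} w.h.p. The intervals other than the one with the largest $r_i$ have total length $O(Z')$. Hence
\[
|\hB-\hS|_\infty\le(1+\eps)\rho(\ell_*)+C\bN^2(Z')^{1/2}\log n.
\]
By Lemma~\ref{lem:neg}(c), it remains to show that $\cW_\bq(\hB,B)$ is negligible.

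\textbf{(3)} Consider the replacement on $I_0$, and write $x=|I_0|$. Averaged over $x$, it produces a density between $\frac12$ and $2$. This follows from~\eqref{eq:g} and $\P(x>y)\preceq y^{1-p}$. By~\eqref{eq:Gir} and~\eqref{eq:BDG}, it moves the law of $B$ by at most
\[
C\,\E\big[x^{1/2}x^{(p-1-\eps_1)(1-1/\bq)};\,x\ge L\big]\preceq L^{-\eps_1/2}n^\alpha.
\]
The later replacements multiply this by at most $C\bN$.

For $i\ge1$, apply Lemma~\ref{lem:mod} with the dyadic classes $\tau/2<|I_i|\le\tau$, where $L\le\tau\le2n$. We have $|\Pi|\le\bN$ and $\varpi\preceq\tau^{1-p}$. By~\eqref{eq:g}, each of the $O(\log n)$ classes contributes
\[
\preceq\tau^{1/2}\big\{(n\tau^{-p})^{1/2}+(n\tau^{-p})^{1/\bq}\big\}\tau^{-\eps_1/2}\le C\bN L^{-\eps_1/2}n^\alpha.
\]
Here we used $n\tau^{-p}\le\bN$ and $\bq\ge2p$. Both bounds are negligible.
\end{proof}

\begin{proof}[Proof of (b)]
\textbf{(1)} Let $\tau=n^{\theta_1}$, where $2\lambda\theta<\theta_1<1$. Call $i\ge1$ \emph{good} if $\ell_i\le n^\theta$, $|z_0^i|\le m$ and $U_i\in[\tau,n-2\tau]$. For good $i$, let $o_i$ be the centre of the smallest ball containing the range of $f_i$. Define a piecewise linear path $H_i$ as follows. It is zero until $U_i-\tau$, reaches $o_i$ at $U_i$, and stays there on $I_i$. It reaches $f_i(\ell_i)$ a time $\tau$ later, and is constant thereafter. For all other $i$, put $H_i=0$.

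Let $\Delta_i=f_i(\cdot-U_i)-H_i$, $H=\sum H_i$ and $\Delta=\sum\Delta_i$. Then
\[
\hS=(B+H-\E H)+\Delta-\E\Delta.
\]
For good $i$, the path $\Delta_i$ is supported in $[U_i-\tau,U_i+2\tau]$, and $|\Delta_i|_\infty$ is the cost of $I_i$.

\textbf{(2)} Adding $H_i$ is a modification with empty interval. Use the dyadic classes $x/2<\ell_i\le x$, with $x\ge L$. In such a class the Cameron--Martin norm of $H_i$ is at most $Cmx^\lambda\tau^{-1/2}\le1$. So $G_2,G_\bq\preceq x^\lambda\tau^{-1/2}$, while $\varpi\preceq\tau x^{-p}$. Lemma~\ref{lem:mod}, applied with $3\tau$ in place of $\tau$, gives
\[
\cW_\bq(B+H-\E H,B)\preceq\bN(\tau/n)^{1/2}nL^{\lambda-p}\le\bN^2(\tau/n)^{1/2}n^{\lambda/p},
\]
which is negligible.

\textbf{(3)} A term $\Delta_i(t)$ can be nonzero only if $U_i$ is within $2\tau$ of one of $0,t,n$, or $\ell_i>n^\theta$, or $|z_0^i|>m$, or $i=0$. Therefore
\[
|\E\Delta|_\infty\preceq\tau L^{\lambda-p}+n^{1+\theta(\lambda-p)}+1+n^{\lambda+1-p}.
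\]
Each term is $O(n^{\lambda/p-c})$.

\textbf{(4)} Outside an event $E$ of probability at most $n^{-c}$, we have $\ell_0\le n^{1/(2p)}$, every $i\ge1$ with $U_i\le n$ is good, and the supports of these $\Delta_i$ are disjoint. So w.h.p.
\[
|\Delta|_\infty\le\max_i|\Delta_i|_\infty+Cmn^{\lambda/(2p)}+Cm\bN(Z')^\lambda1_E,
\]
and the last two terms are negligible.

If $i$ is good or $|I_i|>n^\theta$, then $|\Delta_i|_\infty\le D_\theta$. W.h.p.\ only two other cases give a nonzero $\Delta_i$. In the first, $i\ge1$ and $U_i\in[0,\tau]\cup[n-2\tau,n]$, which is covered by Lemma~\ref{lem:neg}(b). In the second, $i=0$ and $\ell_0\le n^\theta$, which contributes $\preceq n^{\theta\alpha}$ in $L^\bq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $Q=\max_i|z_0^i|\min\{r_i,n\}^\lambda$. Then $D_\theta\le CQ$ if $\kappa>\frac12$, and $\rho(\ell_*)\le CL^{1/2}+C(\log n)^{-1/2}Q$ if $\kappa<\frac12$. By Propositions~\ref{prop:model} and~\ref{prop:upper}, it suffices to prove that $\|Q\|_\bq=o(n^\alpha)$.

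Bounding the maximum by a sum, and using $\alpha\bq=\lambda\bq+1-p$, we find
\[
n^{-\alpha\bq}\,\E Q^\bq\le C\,\E[|w|^\bq r(w)^p;\text{long}]+C\,\E\Big[|w|^\bq\,\frac{r(w)\min\{r(w),n\}^{\lambda\bq}}{n^{\lambda\bq+1-p}}\Big].
\]
Both integrands tend to zero pointwise. They are dominated by $|w|^\bq r(w)^p$, which is integrable since $r\in L^p$.
\end{proof}

\section{Proof of Theorems~\ref{thm:flat} and~\ref{thm:drift}}\label{sec:lower}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
Up to negligible terms, the following hold.
\begin{itemize}
\item[(a)] If $\kappa<\frac12$ and $0<\eps<1$, then $\cW_q(\hS,B)\ge(1-\eps)\|\rho(\ell_*)\|_q$.
\item[(b)] If $\kappa=1$ and $\frac12<\theta<1$, then $\cW_q(\hS,B)\ge\|D_\theta\|_q$.
\end{itemize}
\end{prop}

\begin{proof}
Take any coupling of $\hS$ with a copy $B'$ of $B$, and put $Q=|\hS-B'|_\infty$.

(a) For $L\le x<n$, let $E_x$ be the event that $B'$ stays in some ball of radius $(1-\eps)\rho(x)$ during some subinterval of $[0,n]$ of length $x$. Such a subinterval contains one of $O(n/x)$ fixed intervals of length $(1-\eps)x$. Measured from the position of $B'$ at the start of that fixed interval, the ball lies in one of $O(1)$ fixed balls whose radius is larger by the factor $1+\eps/4$. Since $(1-\eps)(1+\eps/4)^2<1$, the bound~\eqref{eq:heat} gives $\P(E_x)\le Cnx^{-p-c}$.

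The path $\hS$ is constant on each $I_i$. Hence
\[
\P\big(Q>(1-\eps)\rho(x)\big)\ge\P(\ell_*>x)-Cnx^{-p-c}.
\]
Integrating over $[L,n]$ against $\rmd(\rho(x)^q)$ yields
\[
(1-\eps)^{-q}\,\E Q^q\ge\E\rho(\ell_*)^q-\rho(L)^q-C\bN L^{-c}n^{\alpha q}\log n,
\]
which proves (a).

(b) Here $p>2$, so $\E f_0$ is bounded. The rest of $\E J$ has Lipschitz constant $\preceq L^{1-p}$. In particular $|\E J|_\infty\le\sqrt n$.

Suppose that $|I_i|\le n^\theta$. The cost of $I_i$ is at most $Q$ plus the oscillations on $I_i$ of $B$, $B'$, $\E J$ and the other terms of $J$. W.h.p.\ these oscillations sum to
\[
O\big(Z^{1/2}\log n+n^{-c}Z+\bN Z'1_{\{\text{two intervals meet}\}}\big).
\]
Suppose instead that $|I_i|>n^\theta$, so that $Z\ge n^\theta/C$. If $r_i$ is not the largest, the cost is $O(Z')$. If it is the largest, the cost is at most $Q+C\sqrt n\log n+CZ'$, and $\sqrt n\log n\le n^{-c}Z$ since $\theta>\frac12$. By Lemma~\ref{lem:neg}, $D_\theta\le Q$ up to a negligible term.
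\end{proof}

\subsection{The constants}

Assume~\eqref{eq:tail}. The event that $\Phi>x$ and that some noncentral word of the window is long has probability $O(m\pi_0x^{-p})=o(x^{-p})$. So by Proposition~\ref{prop:code}(e), the number of $i\ge1$ with $|I_i|>x$ is Poisson with mean $(1+o(1))c_0(n-x)x^{-p}$, uniformly for $CL\le x<n$. Independently,
\[
\P(|I_0|>x)=\frac{\E(\Phi-x)_+}{\E\Phi}\sim\frac{c_0x^{1-p}}{p-1}.
\]
Thus $\P(\ell_*>x)\le Cnx^{-p}$ for all $x$, and
\begin{gather}
\P(\ell_*\le yn^{1/p})\to\exp(-c_0y^{-p})\quad\text{for }y>0,\label{eq:Frechet}\\
\P(\ell_*>x)\sim c_0\Big\{(n-x)x^{-p}+\frac{x^{1-p}}{p-1}\Big\}\quad\text{if }xn^{-1/p}\to\infty,\ x<n.\label{eq:rare}
\end{gather}
These limits do not depend on $\delta$. Dominated convergence gives
\begin{equation}\label{eq:mom}
\E\ell_*^k\sim\begin{cases}(c_0n)^{k/p}\,\Gamma(1-\frac kp),&0<k<p,\\ c_0\Theta(k)\,n^{k+1-p},&k>p.\end{cases}
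\end{equation}
In the second case we used
\[
k\int_0^1y^{k-1}\Big\{(1-y)y^{-p}+\frac{y^{1-p}}{p-1}\Big\}\rmd y=\Theta(k).
\]
The expectation in~\eqref{eq:mom} is carried by values of $\ell_*$ of order $n^{1/p}$ when $k<p$, and of order $n$ when $k>p$.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Propositions~\ref{prop:model}, \ref{prop:upper}(a) and~\ref{prop:lower}(a), with $\eps\to0$, it suffices to find the asymptotics of $n^{-1/2}\|\rho(\ell_*)\|_q$.

For $q\ne2p$, apply~\eqref{eq:mom} with $k=q/2$. We may replace $\log\ell_*$ by $\frac1p\log n$ if $q<2p$, and by $\log n$ if $q>2p$. This gives the first and third formulas.

For $q=2p$, integrate the tail of $\ell_*$ against $\rmd(\rho(x)^{2p})$. For any fixed $y>1$, the ranges $x\le yn^{1/p}$ and $x\ge n/y$ contribute $O(n(\log n)^{-p})$. So by~\eqref{eq:rare},
\begin{align*}
\E\rho(\ell_*)^{2p}&\sim\Big(\frac\Lambda{p-1}\Big)^pc_0\,p\,n\int_{n^{1/p}}^n\frac{\rmd x}{x(\log x)^p}\\
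&=\Big(\frac\Lambda{p-1}\Big)^pc_0\,\frac{p^p-p}{p-1}\,n(\log n)^{1-p}.
\end{align*}
In all three cases $\|\rho(\ell_*)\|_q\ge C^{-1}n^\alpha(\log n)^{-1/2}$, so negligible terms do not affect the answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Let $\kappa_0<1$ be a growth exponent of $v-v_*$. As in Proposition~\ref{prop:code}(b), w.h.p.\ $|f_i(t)-tv_*|\le Cmt^{\kappa_0}$ on $[0,\ell_i]$. So up to a negligible term, $D_\theta=|v_*|\ell_*^{(\theta)}$, where
\[
\ell_*^{(\theta)}=\tfrac12\ell_*1_{\{\ell_*\le n^\theta\}}+\ell_*1_{\{\ell_*>n^\theta\}}.
\]
Let $\frac1p<\theta<1$. Then $\|\ell_*^{(\theta)}\|_q\sim\frac12\|\ell_*\|_q$ for $q<p$, and $\|\ell_*^{(\theta)}\|_q\sim\|\ell_*\|_q$ for $q>p$. These norms are given by~\eqref{eq:mom}. For $q=p$, integrating~\eqref{eq:rare} gives
\[
\E(\ell_*^{(\theta)})^p\sim c_0\,p\,\big\{2^{-p}(\theta-\tfrac1p)+1-\theta\big\}\,n\log n.
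\]
Now use Proposition~\ref{prop:model}, letting $\theta\uparrow\frac12$ in Proposition~\ref{prop:upper}(b) and $\theta\downarrow\frac12$ in Proposition~\ref{prop:lower}(b).
\end{proof}

\end{document}
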